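\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dis}{\mathfrak{D}}
\DeclareMathOperator{\Van}{Van}

\title[Discriminant method for arbitrary polynomials]{Discriminant method for the homological monodromy of arbitrary polynomials}
\author{Claude}
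\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a deterministic algorithm for the integral homological monodromy and the vanishing cycles, in all homological degrees, of any polynomial of degree $d$ in $n$ variables with algebraic coefficients. It runs in time $d^{O(n)}\tau^{O(1)}$, where $\tau$ is the bit size of the coefficients, and the exponent $O(n)$ is optimal. As an application, over every number field there is a tame polynomial in two variables whose conjugates are all distinguished by their homological monodromy, up to complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

A non-constant polynomial $f:\C^n\to\C$ is a locally trivial fibration outside the finite set $K$ of its \emph{generalized critical values}, the limits of $f(x)$ along sequences with $(1+|x|)\,|\nabla f(x)|\to0$ (see~\cite{KOS}). Fix $\star\notin K$, put $V=f^{-1}(\star)$, and choose a geometric basis $(\gamma_t)_{t\in K}$ of $\pi_1(\C\setminus K;\star)$. Each meridian $\gamma_t$ acts on the integral homology $H_q(V)$. It also defines a group of \emph{vanishing cycles}
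\[
\Van_q(t)=\ker\bigl(H_q(V)\to H_q(f^{-1}(D_t))\bigr),
\]
where $D_t$ is a thin disk around the path from $\star$ to $t$. The reduced homology of $V$ is the direct sum of these groups~\cite{Bro,DN,NN}. The decomposition cuts each monodromy operator into local and global blocks, and our problem is to compute all of them.

M.~Escario~\cite{Esc} solved this problem for tame polynomials in two variables. His \emph{discriminant method} replaces $f$ by a morsification, presents the fiber as a branched covering of a line, and lifts to it the braid monodromy of a discriminant curve. No running time is given there. P.~Lairez, E.~Pichon-Pharabod and P.~Vanhove~\cite{LPV} compute the monodromy of Lefschetz pencils on smooth projective hypersurfaces of any dimension, by numerical integration of Picard--Fuchs equations. For an arbitrary polynomial, the published methods known to us are those of real algebraic geometry. Triangulation costs $d^{2^{O(n)}}$ operations, where $d=\deg f$~\cite{BPR}. The algorithm of S.~Basu and N.~Karisani for maps induced in homology is singly exponential when the homological degree is fixed~\cite{BK}.

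We extend the discriminant method to \emph{every} polynomial in \emph{any} number of variables. The singularities, affine or at infinity, may have any dimension, and the fibers may be non-reduced or disconnected. Our main result, Theorem~\ref{t:main}, computes all the groups $H_q(V)$ and $\Van_q(t)$, torsion included, and all the monodromy operators. For coefficients of bit size $\tau$ it takes
\[
d^{O(n)}\tau^{O(1)}
\]
bit operations and makes no random choice. The fiber of the Fermat polynomial has reduced homology of rank $(d-1)^n$, so only the constant in the exponent of $d$ can be improved.

Escario applied his method to two quartics, conjugated in $\Q(\sqrt3)$, to show that they are not topologically equivalent. We prove that the same phenomenon occurs over every number field, for every pair of embeddings which are neither equal nor complex conjugate (Theorem~\ref{t:galois}).

Here is a sketch of the method. We do not deform $f$. We cut $V$ by a flag of affine subspaces, so that each section carries a tame linear function. The thimbles of these functions form a chain complex $C$ which computes $H_*(V)$. This is the polar cell model of M.~Tib\u{a}r~\cite{Tib}. Braid monodromies of plane curves give the monodromy on $C_{k-1}$, which gives the boundary map and the intersection numbers on $C_k$, and so on upwards. Induction on the dimension of this kind goes back to A.~M.~Gabri\'elov~\cite{Gab}, and is used in~\cite{Aur,Sei,LPV}. Three further ingredients are needed.
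\begin{enumerate}[(1)]
\item The monodromy $h$ on $H_*(V)$ does not give the vanishing cycles as the image of $h-1$. We show that the monodromy on $C$ does.
\item Hurwitz moves are nonlinear in the intersection numbers, so their bit size could grow exponentially along a braid. We exclude this by the Hodge-theoretic argument behind P.~Deligne's finiteness theorem~\cite{Del}.
\item The flag must be generic and have small coefficients. We find it by successive improvements, in the spirit of A.~L.~Chistov's constructions of points in general position~\cite{Chi}.
\end{enumerate}

The method and the main theorems are stated in Section~\ref{s:method} and proved in Section~\ref{s:proof}. Section~\ref{s:conj} contains the application to conjugated polynomials. Sections~\ref{s:bases} and~\ref{s:disc} are preparatory.

\section{Geometric bases, braids and Hurwitz moves}\label{s:bases}

Let $S\subset\C$ be finite and $s_0\notin S$. A path from $s_0$ to a point of $S$, otherwise avoiding $S$, has a \emph{meridian}: follow the path, turn once counterclockwise around its end, and return. The meridians of simple paths to all the points of $S$, disjoint except at $s_0$, form a \emph{geometric basis}. Paths are multiplied from left to right.

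\begin{definition}
On each ray from $s_0$, choose a total order of the points of $S$. The \emph{radial path} to $v\in S$ follows the segment $[s_0,v]$. It passes each $w\in S$ inside this segment on the left if $v$ precedes $w$, and on the right otherwise. The paths and their meridians are \emph{standard} if every ray is ordered by decreasing distance from $s_0$.
\end{definition}

Moving the points slightly off their rays, in the chosen order, turns the radial paths into segments. Hence they define a geometric basis.

\begin{definition}
Let $M\subset\C^m$ be a smooth closed subvariety of pure dimension $k\geq1$. An affine function $\ell$ is \emph{tame} on $M$ if $\|d(\ell|_M)\|$ is bounded away from zero outside a compact set. It is \emph{Morse} if its critical points on $M$ are non-degenerate.
\end{definition}

For a tame function, the gradient lifts of constant vector fields are bounded at infinity. So Picard--Lefschetz theory applies as for a proper map (see~\cite{Bro} and \cite[\S\S5--6]{Lam}). We recall what it gives. Let $\ell$ be tame and Morse, let $0$ be a regular value, and put $F=M\cap\ell^{-1}(0)$. Then $\ell$ is a fibration off its set $S$ of critical values, and
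\begin{equation}\label{e:conc}
H_q(M,F)=0\qquad(q\neq k).
\end{equation}
Suppose also that the critical values are distinct. A path from $0$ to $v\in S$ has a \emph{thimble} $e_v\in H_k(M,F)$, defined up to sign. The thimbles of a system of radial paths form a basis of $H_k(M,F)$, called \emph{standard} if the paths are. Put $\epsilon_k=(-1)^{k(k+1)/2}$ and
\[
B(e,e')=\epsilon_k\langle\partial e,\partial e'\rangle,\qquad R_{e'}(e)=e+B(e,e')\,e',
\]
where $\langle\ ,\ \rangle$ is the intersection form of $F$. Let $\mu$ be the meridian of a path with thimble $e'$. It acts on $H_{k-1}(F)$ by
\begin{equation}\label{e:PL}
a\longmapsto a+\epsilon_k\langle a,\partial e'\rangle\,\partial e'.
\end{equation}
If a path $\alpha$ has thimble $e$, then $\mu^{\pm1}\cdot\alpha$ has thimble $R_{e'}^{\mp1}(e)$. Here $R_{e'}^{-1}(e)=e-(-1)^kB(e,e')e'$.

Let $v,w$ be neighbors in the order of a ray, with $|v|>|w|$. Exchanging them pushes the path to $v$ across $w$ and changes no other path. The effect on the basis is the \emph{Hurwitz move}
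\begin{equation}\label{e:move}
e_v\longmapsto R_{e_w}^{\mp1}(e_v),
\end{equation}
with the upper sign if $v$ preceded $w$ before the exchange.

Now let $S(r)\subset\C\setminus\{0\}$, $0\le r\le1$, be a semialgebraic braid with $N$ strands. There are finitely many \emph{event times}, among which we count $0$ and $1$, such that between them the partition of the strands into rays is constant. Between event times the standard paths move continuously. Their limit at an event time, from either side, is a system of radial paths. Its orders are given by decreasing argument at nearby times, ties being broken by decreasing modulus. At most $N^2$ exchanges of neighbors connect these orders with the standard ones. Thus the braid determines a sequence of Hurwitz moves, and we have the following lemma.

\begin{lemma}\label{l:moves}
Suppose that $S(r)$ is the set of critical values in a family of tame Morse functions with distinct critical values, along which $H_k(M_r,F_r)$ is a local system, $B$ is constant and thimbles vary continuously. The moves of the braid turn the standard basis at $r=0$ into a basis whose transport to $r=1$ is the standard basis, up to the sign of each vector. \qed
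\end{lemma}

\section{Discriminant properties}\label{s:disc}

Let $f$ be non-constant and let $x_0,\dots,x_{n-1}$ be affine coordinates on $\C^n$.

\begin{notation}
For $0\le k\le n-1$ and $u=(u_1,\dots,u_n)\in\C^n$ put
\begin{gather*}
\pi_k=(x_{k+1},\dots,x_{n-1},f),\qquad V_k(u)=\pi_k^{-1}(u_{k+1},\dots,u_n),\qquad V_{-1}(u)=\emptyset,\\
L_k=\{x_{k+1}=\dots=x_{n-1}=0\},\qquad f_k=f|_{L_k}.
\end{gather*}
Let $\partial_{<k}f=(\partial_0f,\dots,\partial_{k-1}f)$ and $\Gamma_k=\{\partial_{<k}f=0\}$, with $\Gamma_0=\C^n$. The \emph{$k$-th discriminant} is
\[
\Dis_k(u)=x_k\bigl(\Gamma_k\cap V_k(u)\bigr)\subset\C.
\]
\end{notation}

The critical set of $\pi_k$ is $\Gamma_{k+1}$, and a fiber $V_k(u)$ is \emph{regular} if it misses this set. It is then smooth of dimension $k$, and $\Dis_k(u)$ is the set of critical values of $x_k$ on it.

\begin{definition}
Let $Z(t)\subset\PP^{n-1}\times\PP^{n-1}$ be the set of limits $(y,\xi)$ of $([x],[\nabla f(x)])$ for $|x|\to\infty$ and $f(x)\to t$. The value $t$ is \emph{controlled} if $t\notin K$ and, for every $0\le k\le n-1$,
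\begin{equation}\tag{$T_k$}
\text{no point of $Z(t)$ has } y_{k+1}=\dots=y_{n-1}=0 \text{ and } \xi_0=\dots=\xi_{k-1}=0.
\end{equation}
\end{definition}

By $(T_0)$, the closure of $f^{-1}(t)$ misses the point at infinity of $L_0$. So if some value is controlled, every $f_k$ has the same degree as $f$. Below, ``almost all'' means all but finitely many.

\begin{lemma}\label{l:fib}
Assume that almost all values are controlled. Over the points whose last coordinate is controlled:
\begin{enumerate}[\rm(a)]
\item $\pi_k$ is proper on $\Gamma_k$;
\item $x_k$ is tame on every regular fiber of $\pi_k$, if $k\ge1$;
\item $\pi_k$ is a locally trivial fibration over its regular values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a compact set of such points. By $(T_k)$ and the definition of $K$, there is $c>0$ such that
\begin{equation}\label{e:est}
|\partial_{<k}f(x)|\ \ge\ c\,|\nabla f(x)|\ \ge\ c^2/|x|
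\end{equation}
for all large $x\in\pi_k^{-1}(Q)$. For $k=0$ this means that $\pi_0^{-1}(Q)$ is compact. This gives (a). It also gives (b), since the norm of $dx_k$ on the fiber is $|\partial_{<k}f|/|\partial_{<k+1}f|$.

By (a) the regular values form an open set. Lift a constant vector field on it by the field of least norm. The components along $x_{k+1},\dots,x_{n-1}$ are constant. The others are $O\bigl((1+|\nabla f|)/|\partial_{<k+1}f|\bigr)$, which is $O(|x|)$ by~\eqref{e:est}. So no trajectory escapes in finite time, and the flows trivialize $\pi_k$.
\end{proof}

\begin{definition}
A point $u\in\C^n$ is \emph{$k$-regular} if $u_n$ is controlled, the fibers $V_0(u),\dots,V_k(u)$ are regular, and for $1\le j\le k$ the function $x_j$ is Morse with distinct critical values on $V_j(u)$.
\end{definition}

If almost all values are controlled, the $k$-regular points form a constructible set. It is open by Lemma~\ref{l:fib}(a), hence Zariski open.

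We now reduce the conditions at infinity to a property of self-maps of affine space.

\begin{definition}
A value $b$ of a polynomial map $\Phi:\C^m\to\C^m$ is \emph{typical} if the preimage of some neighborhood of $b$ is bounded and contains no critical point. For a polynomial $g$ on an affine space, and $\lambda\in\C$, put
\[
\Phi_g(x,\lambda)=\bigl(\lambda\,dg(x),\,g(x)\bigr).
\]
\end{definition}

The typical values form a non-empty Zariski open set. Suppose that $t$ is a regular value of $g$, that $d\ell\neq0$, and that $(d\ell,t)$ is typical for $\Phi_g$. Then $\ell$ is tame and Morse on $g^{-1}(t)$. Indeed, the norm of $d\ell$ on the fiber is the distance from $d\ell$ to $\C\,dg(x)$, and the Jacobian matrix of $\Phi_g$ is the bordered Hessian of $g$.

\begin{proposition}\label{p:control}
Suppose that for each $1\le k\le n-1$ there is $t$ such that $(dx_k,t)$ is typical for $\Phi_{f_k}$. Then almost all values are controlled.
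\end{proposition}

\begin{proof}
Let $\mathcal G\subset\PP^n\times\PP^{n-1}\times\C$ be the closure of $\{(x,[\nabla f(x)],f(x)):\nabla f(x)\ne0\}$. It is irreducible of dimension $n$. Its part at infinity has dimension at most $n-1$ and has the sets $Z(t)$ as fibers. So for almost all $t$ we have $t\notin K$, $\dim Z(t)\le n-2$, and all the $(dx_k,t)$ are typical. Fix such a $t$ and put $Z_k=Z(t)\cap\{y_{k+1}=\dots=y_{n-1}=0\}$. We prove by descending induction that
\begin{equation}\label{e:ind}
\dim Z_k\le k-1\quad\text{and}\quad \xi':=(\xi_0,\dots,\xi_k)\neq0\ \text{ on } Z_k .
\end{equation}
This holds for $k=n-1$. Assume it for some $k\geq1$.

Let $W\subset\mathcal G$ be the part over $t$ whose first component lies in the closure of $L_k$. It is cut out by $n-k$ equations, so its components have dimension at least $k$. Its part at infinity is $Z_k$, which is too small to contain one of them. Therefore $W$ is the closure of the graph of $[\nabla f]$ over $f_k^{-1}(t)$. A point of $Z_k$ with $\xi_0=\dots=\xi_{k-1}=0$ would have $\xi_k\ne0$. It would give an unbounded sequence in $f_k^{-1}(t)$ with $df_k/\partial_kf\to dx_k$, contrary to typicality. This proves $(T_k)$, and so the second half of~\eqref{e:ind} for $k-1$.

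For the first half, suppose that a component $Y$ of $Z_k$ of dimension $k-1$ lies in $\{y_k=0\}$. Work near a general point of a divisor above $Y$ in the normalization of $W$. There $(x_0,\dots,x_k)=y/w^e$, where $w=0$ is the divisor, $e\geq 1$, and $y$ is holomorphic and non-zero. The relation $\xi'\cdot dx=0$ becomes
\[
\xi'\cdot dy=e\,(\xi'\cdot y)\,dw/w .
\]
The left side is holomorphic, so $\xi'\cdot y$ and $\xi'\cdot dy$ both vanish on the divisor. Hence $(y,\xi)\mapsto(y,\xi')$ maps $Y$ into the conormal variety of the projection $Y_0\subset\PP^k$ of $Y$. This map is finite, being a linear projection whose center misses $Y$. The conormal variety is irreducible of dimension $k-1$, so the map is onto. Since $Y_0\subset\{y_k=0\}$, the image contains points with $\xi'=(0,\dots,0,1)$. This contradicts $(T_k)$.

Finally, \eqref{e:ind} for $k=0$ says that $Z_0=\emptyset$, which is $(T_0)$.
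\end{proof}

The next lemma makes explicit the genericity in the Lefschetz theorem for complements; compare~\cite{DP}.

\begin{lemma}\label{l:compl}
Let $g\neq0$ be a polynomial of degree at most $d$ on $\C^{k+1}$ and $\ell$ a non-constant affine function. Put $G(z,x)=z^{d+1}g(x/z)$ and $\hat\ell(z,x)=z\,\ell(x/z)$. If $(\hat\ell,t)$ is typical for $\Phi_G$ for some $t\ne0$, then
\[
H_q\bigl(\{g\ne0\},\{g\neq0,\ \ell=0\}\bigr)=0\qquad(q\le k).
\]
\end{lemma}

\begin{proof}
The function $\hat\ell$ is tame and Morse on $M=\{G=t\}$, which is smooth of dimension $k+1$. At a critical point $\hat\ell=\lambda\,dG$ with $\lambda\neq0$, and by Euler's formula the critical value is $\lambda(d+1)t\ne0$. So~\eqref{e:conc} applies to $(M,M\cap\{\hat\ell=0\})$. The $(d+1)$-th roots of unity act freely on this pair. As $z$ divides $G$, the quotient is the pair in the statement. The Cartan--Leray spectral sequence gives the result.
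\end{proof}

\section{Discriminant method}\label{s:method}

Put $o=(0,\dots,0,\star)$ and $V_k=V_k(o)=L_k\cap V$. We say that the coordinates and $\star$ are in \emph{good position} if they satisfy the following hypothesis. By Proposition~\ref{p:good} below, it is no restriction on $f$.

\begin{hypothesis}\label{h:good}
\hfill
\begin{enumerate}[(i)]
\item Almost all values are controlled, and $o$ is $(n-1)$-regular.
\item Let $2\le k\le n-1$ and let $p$ be a critical point of $x_k$ on $V_k$. Then $(\partial_i\partial_jf(p))_{i,j\le k-2}$ is invertible, and $V_k\cap\{x_{k-1}=0,\ x_k=x_k(p)\}$ is a regular fiber of $\pi_{k-2}$.
\item $H_q\bigl(L_k\setminus f^{-1}(t),L_{k-1}\setminus f^{-1}(t)\bigr)=0$ for $t\in K$, $1\le k\le n-1$ and $q\le k$.
\end{enumerate}
\end{hypothesis}

\subsection{A model of the regular fiber}
Put $C_k=H_k(V_k,V_{k-1})$. The group $C_0$ is free on the points of $V_0$. For $k\ge1$, Section~\ref{s:bases} applies to $x_k$ on $V_k$, by Lemma~\ref{l:fib}(b). So $C_k$ has a standard basis $(e_v)_{v\in\Dis_k(o)}$ and a bilinear form $B_k$. By~\eqref{e:conc} the filtration $(V_k)$ is cellular. The boundary maps of the triples therefore make $C=(C_k,\partial)$ a complex with homology $H_*(V)$. By B\'ezout's theorem, the rank of $C_k$ is at most $d(d-1)^k$.

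For $1\le k\le n$, let $o_k(s)$ be the point obtained from $o$ by replacing its $k$-th coordinate by $s$. Let $S_k$ be the finite set of those $s$ for which $o_k(s)$ is not $(k-1)$-regular. It contains $\Dis_k(o)$ if $k<n$, and $K$ if $k=n$. Let $\gamma$ be a loop in $\C\setminus S_k$, based at $0$ if $k<n$ and at $\star$ if $k=n$.

By Lemma~\ref{l:fib}(c) and the five lemma, the groups $H_j(V_j(u),V_{j-1}(u))$, $j<k$, form a complex of local systems on the $(k-1)$-regular points. So $\gamma$ acts on $C_0,\dots,C_{k-1}$ by a chain map $h_\gamma$. For $k=n$, this map induces the homological monodromy of $f$.

For $j<k$, the sets $\Dis_j(o_k(s))$ sweep out a plane curve $\Dis_{j,k}$, which defines a braid over $\gamma$. If $j\geq1$ this braid avoids $0$.

\subsection{Discriminant method in good position}
For $k=1,\dots,n$ in turn, carry out the following steps.

\smallskip\noindent\emph{Step 1.} Let $\gamma_v$ be the standard meridian of $v\in S_k$. For each $\gamma=\gamma_v$, let $h_\gamma$ act on $C_0$ by the permutation of the braid of $\Dis_{0,k}$. Then, for $j=1,\dots,k-1$, apply to the standard basis of $C_j$ the moves~\eqref{e:move} of the braid of $\Dis_{j,k}$, using $B_j$. Let $e'_w$ be the resulting vector for the strand that ends at $w$. Put
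\[
h_\gamma(e'_w)=\pm e_w,\qquad\text{with the sign for which}\quad h_\gamma(\partial e'_w)=\pm\partial e_w .
\]

\noindent\emph{Step 2} (if $k<n$). For $v\in\Dis_k(o)$, take as $\partial e_v$ a generator of $(h_{\gamma_v}-1)C_{k-1}$. Read $B_k$ from
\begin{equation}\label{e:B}
(h_{\gamma_v}-1)\,\partial e_w=B_k(e_w,e_v)\,\partial e_v .
\end{equation}

\begin{theorem}\label{t:method}
Let $f$ be any non-constant complex polynomial, and assume Hypothesis~\ref{h:good}.
\begin{enumerate}[\rm(1)]
\item The steps above are well defined. For suitable orientations of the thimbles, they give the complex $C$ and the chain maps $h_{\gamma_t}$, $t\in K$.
\item For $t\in K$, the map $H_*(V)\to H_*(f^{-1}(D_t))$ is the one induced by the projection $C\to C/(h_{\gamma_t}-1)C$. In particular $\Van_q(t)$ consists of the classes of the cycles that lie in $(h_{\gamma_t}-1)C_q$.
\end{enumerate}
\end{theorem}

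\begin{remark}
For $n=2$, the curves $\Dis_{0,1}$ and $\Dis_{1,2}$ carry the classical monodromy and the braid monodromy used in~\cite{Esc}. Part (2) needs chains: for $x_0^2+x_1^2$ the monodromy on $H_1(V)$ is trivial, while $\Van_1(0)=\Z$.
\end{remark}

\subsection{Discriminant method for arbitrary polynomials}
An \emph{input} consists of an algebraic number $\omega\in\C$, given by its minimal polynomial and an isolating rectangle, and a non-constant $f\in\Z[\omega][x_0,\dots,x_{n-1}]$. Let $d\ge2$ bound the degrees of $f$ and of $\omega$. The coefficients of $f$ are written as polynomials in $\omega$ of degree less than $d$, and $\tau$ bounds the bit size of all the integers in the input.

\begin{proposition}\label{p:good}
Every non-constant complex polynomial admits affine coordinates and a value $\star$ in good position. For an input as above, they can be found deterministically with $d^{O(n)}\tau^{O(1)}$ bit operations.
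\end{proposition}

\begin{theorem}\label{t:main}
There is a deterministic algorithm which, for any input, computes the set $K$, a value $\star$, a polygonal geometric basis $(\gamma_t)_{t\in K}$ and, for every $q$:
\begin{enumerate}[\rm(1)]
\item the group $H_q(f^{-1}(\star);\Z)$, as a direct sum of cyclic groups;
\item the matrix of the monodromy of each $\gamma_t$ on this group;
\item generators of each subgroup $\Van_q(t)$.
\end{enumerate}
It uses $d^{O(n)}\tau^{O(1)}$ bit operations, with absolute constants.
\end{theorem}

\begin{remark}
For $x_0^d+\dots+x_{n-1}^d$ with $d\geq3$, the output has size at least $(d-1)^n\ge d^{n/2}$. The set $K$ may be larger than the minimal bifurcation set, which we do not claim to determine. At a superfluous point the monodromy is trivial and there are no vanishing cycles.
\end{remark}

\section{Topology of conjugated polynomials}\label{s:conj}

Two polynomials $f,f'$ are \emph{topologically equivalent} if $f'\circ\Theta=\theta\circ f$ for some homeomorphisms $\Theta$ and $\theta$. Their homological monodromies are \emph{equivalent} if some homeomorphism $\theta$ of $\C$ matches their bifurcation sets and identifies the local systems formed by the homology of their fibers. The first relation implies the second. A polynomial is \emph{tame} if its gradient is bounded away from zero outside a compact set.

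\begin{theorem}\label{t:galois}
For every number field $E$ there is a tame polynomial $f\in E[x,y]$, with critical values $0$ and $1$, such that the following are equivalent for any two embeddings $\sigma,\sigma':E\to\C$.
\begin{enumerate}[\rm(a)]
\item $f^\sigma$ and $f^{\sigma'}$ are topologically equivalent.
\item Their homological monodromies are equivalent over $\Z$.
\item Their homological monodromies are equivalent over $\F_2$.
\item $\sigma'=\sigma$ or $\sigma'=\bar\sigma$.
\end{enumerate}
\end{theorem}

Clearly (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c). The construction is modeled on H.~W.~Lenstra's proof that the Galois action on plane trees is faithful~\cite{Schn}. The additional difficulty is that the tree has to be recovered from a linear representation.

\subsection{The polynomials}
We may assume $E=\Q(\alpha)$ with $\alpha\notin\Q$. Belyi's construction~\cite{Bel} gives a non-constant $g_0\in\Q[w]$ which maps $0$, $1$, $\alpha$ and its own critical points into $\{0,1\}$. Put $g=4g_0(1-g_0)$ and $r=\deg g$. Then $g$ vanishes at $0,1,\alpha$, its critical values lie in $\{0,1\}$, and all the points over $1$ have ramification index $2$. Choose $b\in\{0,1\}$ different from the barycenter of the roots of $g$. A symmetry of $g$ fixes that barycenter, so
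\begin{equation}\label{e:rigid}
g(b+\zeta w)\equiv g(b+w)\ \Longrightarrow\ \zeta=1 .
\end{equation}
Take distinct primes $a,a'>r$ and put $m=a+a'\geq8$. Define
\[
\varphi(x)=\frac{m^m}{a^a\,a'^{\,a'}}\,x^a(1-x)^{a'},\qquad
p=g\bigl(b+(\alpha-b)\varphi\bigr),\qquad f=p(x)+y^2 .
\]
The polynomial $\varphi$ has one critical point besides $0$ and $1$. It is simple and has value $1$. So $p$ and $f$ have critical values $0$ and $1$, and $f$ is tame. Over $1$, all ramification indices of $p$ equal $2$. Over $0$, they are $ae$ at $x=0$ and $a'e$ at $x=1$, where $e\le r$ is the multiplicity of the root $b$ of $g$. All the other indices divide $2\cdot r!$.

The monodromy group of $\varphi$ contains an $a$-cycle, a disjoint $a'$-cycle and a transposition linking them. Hence it is the full symmetric group.

\subsection{Calculation of the homological monodromy}
Fix an embedding of $E$. Let $\Omega=p^{-1}(\star)$ and let $G$ be the monodromy group of $p$ on $\Omega$. The fiber $f^{-1}(\star)$ is the double covering of $\C$ branched at $\Omega$. Taking full preimages of arcs gives an equivariant isomorphism $H_1(\C,\Omega;\F_2)\to H_1(f^{-1}(\star);\F_2)$. The first group is the space of even subsets of $\Omega$, on which $G$ acts faithfully. So the monodromy of $f$ over $\F_2$ has the same kernel as $\pi_1(\C\setminus\{0,1\};\star)\to G$.

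\begin{lemma}\label{l:recover}
Let $N\subset G$ be the normal closure of the image of $\gamma_0^{\,2a'r!}$, where $\gamma_0$ is a meridian of $0$. Then $\Omega$ is isomorphic, as a $G$-set, to the set of subgroups of index $m$ in the minimal normal subgroups of $N$.
\end{lemma}

\begin{proof}
Let $Y$ be the Galois closure of the covering $g$, and regard the roots $w_1,\dots,w_r$ of $g(w)=t$ as functions on $Y$. They divide $\Omega$ into blocks $\Omega_1,\dots,\Omega_r$ of size $m$. A conjugate of $\gamma_0$ is the meridian of a path from $\star$ to $0$, whose lift ends at a point $z\in Y$. Every point of $Y$ over $0$ occurs in this way. By the list of ramification indices, the $(2a'r!)$-th power of this meridian preserves each block. It acts on $\Omega_i$ as an $a$-cycle if $w_i(z)=b$, and trivially otherwise. So $N\subset\prod_i\mathrm{Alt}(\Omega_i)$.

The stabilizer of a block acts on it as the full symmetric group. Hence $N$ maps onto each factor. For $i\ne j$, the sets $\{w_i=b\}$ and $\{w_j=b\}$ are different. Otherwise, since $Y$ is Galois, $w_i-b$ and $w_j-b$ would have the same divisor. They would be proportional, contrary to~\eqref{e:rigid}. So some element of $N$ is non-trivial on exactly one of $\Omega_i$ and $\Omega_j$, and $N$ maps onto each product of two factors.

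The factors are non-abelian simple groups, so it follows that $N=\prod_i\mathrm{Alt}(\Omega_i)$. They are then the minimal normal subgroups of $N$. As $m\ge7$, their subgroups of index $m$ are the stabilizers of points.
\end{proof}

\subsection{The conjugates are not equivalent}
Assume (c). The local monodromy over $\F_2$ has order $2$ at $1$ and order divisible by $a$ at $0$. So $\theta$ fixes both points. After replacing $\sigma'$ by $\bar\sigma'$ if necessary, $\theta$ preserves the orientation. It is then isotopic to the identity relative to $\{0,1\}$.

The coverings $p^\sigma$ and $p^{\sigma'}$ thus have the same monodromy kernel. By Lemma~\ref{l:recover} they are isomorphic, that is, $p^{\sigma'}=p^\sigma\circ A$ with $A$ affine. The points $0$ and $1$ are the only ones with ramification index divisible by $a$ and by $a'$ respectively, so $A$ is the identity. Now~\eqref{e:rigid} gives $\sigma'(\alpha)=\sigma(\alpha)$. This proves Theorem~\ref{t:galois}. \qed

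\begin{corollary}
Every automorphism of $\overline{\Q}$ other than the identity and complex conjugation changes the homological monodromy, and hence the topological type, of some tame polynomial in two variables.
\end{corollary}

\section{Proof of Theorems~\ref{t:method} and~\ref{t:main}}\label{s:proof}

\subsection{The Picard--Lefschetz operators}
We first prove Theorem~\ref{t:method}(1).

\begin{lemma}\label{l:rank1}
Let $1\le k\le n-1$ and $v\in\Dis_k(o)$. Then $\partial e_v\ne0$ and $(h_{\gamma_v}-1)C_{k-1}=\Z\,\partial e_v$.
\end{lemma}

\begin{proof}
For $k=1$, the map $h_{\gamma_v}$ exchanges two points of $V_0$, and $\partial e_v$ is their difference.

Let $k\ge2$ and let $p$ be the critical point over $v$. After transport along the standard path, we may work in $F=V_k\cap\{x_k=v+r^2\}$, with $r>0$ small. Put $F'=F\cap\{x_{k-1}=0\}$ and let $\delta\subset F$ be the vanishing sphere. By Hypothesis~\ref{h:good}(ii) we have $x_{k-1}(p)\neq0$, since $p$ is a critical point of $\pi_{k-2}$.

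Over a small disk around $v$, the function $x_k$ on $V_k$ is a trivial fibration outside a Milnor ball at $p$. The trivialization can be chosen to preserve $\{x_{k-1}=0\}$. To see this, use near that hyperplane the vector fields of Lemma~\ref{l:fib}(c) for $\pi_{k-2}$, which exist by Hypothesis~\ref{h:good}(ii). Glue them to the gradient lifts by a partition of unity; this preserves linear growth. The local Picard--Lefschetz formula then shows that the monodromy on $H_{k-1}(F,F')$ is
\[
a\longmapsto a+\epsilon_k\langle a,\delta\rangle\,\delta .
\]

By Hypothesis~\ref{h:good}(ii) and the Morse lemma with parameter $x_{k-1}$, there are coordinates on $V_k$ at $p$ with $x_k-v=w_1^2+\dots+w_k^2$, where $w_1$ depends only on $x_{k-1}$. The sphere $\delta$ is the set of real points of $F$ in these coordinates. For $r'$ slightly larger than $r$, the disk
\[
F\cap\{w_1\in[r,r'],\ \ w_2,\dots,w_k\in\sqrt{-1}\,\R\}
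\]
meets $\delta$ transversally in one point. Its boundary lies in a single fiber of $x_{k-1}|_F$, which we may take regular.

The set $x_{k-1}(\delta)$ is a small arc, and $x_{k-1}|_F$ is a fibration off finitely many values. Transport the boundary of the disk along a path to $0$ which avoids the arc and these values. This gives a cycle $a$ of $(F,F')$ with $\langle a,\delta\rangle=\pm1$, so the image of the monodromy minus the identity is $\Z\delta$. A path to infinity gives instead a locally finite cycle meeting $\delta$ once. So $\delta\neq0$ in $H_{k-1}(F)$. This group injects into $H_{k-1}(F,F')$, because $F'$ is affine of dimension $k-2$.
\end{proof}

We argue by induction on $k$, and within Step 1 by induction on $j$. The action on $C_0$ is clear. Lemma~\ref{l:moves} applies to the functions $x_j$ on $V_j(o_k(s))$ along $\gamma$, and gives $h_\gamma(e'_w)=\pm e_w$. Since $h_\gamma$ is a chain map and $\partial e_w$ is a non-zero element of a free group, the sign is the one prescribed.

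In Step 2, Lemma~\ref{l:rank1} determines $\partial e_v$ up to sign, and we orient $e_v$ accordingly. Equation~\eqref{e:B} is~\eqref{e:PL}, and it determines $B_k$ because $\partial e_v\neq0$. \qed

\subsection{The vanishing cycles of a generalized critical value}
We prove Theorem~\ref{t:method}(2). Write $h=h_{\gamma_t}$. Every $f_k$ is a fibration off $S_n$. So we may enlarge $D_t$ to an open topological half-plane $D$ with $D\cap S_n=\{t\}$. We choose it so that $\C=D\cup D'$, where $D'$ is another such half-plane and $D\cap D'$ is a strip which contains $\star$ and misses $S_n$. Put $T_k=f_k^{-1}(D)$ and $T_{-1}=\emptyset$. It suffices to prove that
\begin{equation}\label{e:tube}
H_q(T_k,T_{k-1})=0\quad(q\ne k),\qquad H_k(T_k,T_{k-1})=C_k/(h-1)C_k,
\end{equation}
the identification being induced by inclusion. Indeed, $(T_k)$ is then a cellular filtration with complex $C/(h-1)C$.

The set $T_0$ is a union of disks indexed by the orbits of $h$ on $V_0$, which settles $k=0$. Let $k\geq1$. As $H_*(L_k,L_{k-1})=0$, the Mayer--Vietoris sequence of $D$ and $D'$ shows that $H_q(V_k,V_{k-1})\to H_q(T_k,T_{k-1})$ is onto. This gives the first half of~\eqref{e:tube}.

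Let an asterisk denote the removal of $f^{-1}(t)$. The Wang sequence and~\eqref{e:conc} give $H_k(T_k^*,T_{k-1}^*)=C_k/(h-1)C_k$. By excision, $H_*(T_j,T_j^*)=H_*(L_j,L_j^*)$ for $j=k-1,k$. Hence the mapping cones of the two inclusions
\[
(T_k^*,T_{k-1}^*)\to(T_k,T_{k-1}),\qquad (L_k^*,L_{k-1}^*)\to(L_k,L_{k-1})
\]
have the same homology. In degree $q+1$ the second cone has homology $H_q(L_k^*,L_{k-1}^*)$. This vanishes for $q\le k$ by Hypothesis~\ref{h:good}(iii). So the first inclusion is an isomorphism on $H_k$, and~\eqref{e:tube} follows. \qed

\subsection{Construction of typical values}\label{s:typical}
From now on, \emph{polynomial} time or size means $d^{O(n)}\tau^{O(1)}$. The size of an algebraic number is that of its minimal polynomial. An integer vector is \emph{small} if its entries are $d^{O(n)}$.

We use the following standard results \cite[Chapters 11--14]{BPR}. Consider a system of $O(n)$ real polynomial equations and inequalities of degree $O(d)$, with integer coefficients of polynomial size, in $O(n)$ unknowns and a bounded number of parameters. Slack variables and a sum of squares reduce it to one equation.
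\begin{itemize}
\item[(E1)] The set of parameters for which the system is solvable can be described, in polynomial time, by sign conditions on $d^{O(n)}$ polynomials of degree $d^{O(n)}$.
\item[(E2)] For algebraic parameter values of polynomial size, a point in each connected component of the solution set can be found in polynomial time, in univariate representation.
\item[(E3)] In a bounded number of variables, quantifier elimination, cylindrical decomposition and triangulation take polynomial time.
\end{itemize}
We always treat the real and imaginary parts of $\omega$, and of a point of $K$, as parameters. A finite subset of $\C$ obtained from (E1) and (E3) has $d^{O(n)}$ points, whatever the size of the coefficients. For example, $K$ is the set of $t$ such that for all $\varepsilon>0$ the system
\[
|f(x)-t|^2<\varepsilon,\qquad(1+|x|^2)\,|\nabla f(x)|^2<\varepsilon
\]
is solvable. So $K$ is computed in polynomial time.

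Call a Zariski open set $U\subset\C^m$, $m=O(n)$, \emph{explicit} if membership of a Gaussian rational point can be tested in polynomial time, and every Gaussian rational line that meets $U$ has only $d^{O(n)}$ points outside $U$. A Gaussian rational point of $U$ of polynomial size can be \emph{rounded} to a small one: replace its coordinates by small integers one at a time, staying in $U$.

Given small points in two explicit sets, the line through them contains a point of the intersection, which we can find and round. Repeating this, we can find a small point in the intersection of $d^{O(n)}$ explicit sets from a point in each.

\begin{lemma}\label{l:typical}
Let $\Phi:\C^m\to\C^m$, $m=O(n)$, be given by polynomials of degree $O(d)$ in the variables and in a bounded number of algebraic constants, with rational coefficients. Suppose that the coefficients and the constants have polynomial size. Then the typical values of $\Phi$ form an explicit set, and a small one can be found in polynomial time.
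\end{lemma}

\begin{proof}
Let $N(R)$ be the set of $z$ such that $|z|>R$, or $|\Phi'(z)v|<|v|/R$ for some $v$. A value $b$ is typical if and only if, for some $R>0$, no $z\in N(R)$ has $|\Phi(z)-b|<1/R$. So the typical set is explicit by (E1) and (E3).

Let $D=O(d)$ bound the degree of $\Phi$. The grid $\Lambda=\{\nu\in\mathbb N^m:\sum\nu_i\le mD\}$ has $\binom{mD+m}{m}=d^{O(n)}$ points. No non-zero polynomial of degree at most $mD$ vanishes on $\Lambda$, or on a translated and rescaled copy of it. This applies to the minors of $\Phi'$.

\emph{Suppose first that $\det\Phi'\not\equiv0$.} Let $c(b)$ be the number of non-critical points of $\Phi^{-1}(b)$. It is at most $D^m$. These points are isolated, so $c(b)$ is computed by (E2).

The sets $\{c\ge i\}$ are explicit. They are open and constructible. Over a line, the closure of the set of non-critical preimages is a curve of degree at most $D^m$. The function $c$ takes its maximal value on the line except below the places at infinity of this curve and below the zeros of $\det\Phi'$ on it. There are at most $(1+mD)D^m$ such points.

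Start from any small $b$, and compute its non-critical preimages $z_1,\dots,z_{c(b)}$. Choose $R$ of polynomial size such that none of them lies in $N(R)$. The quantitative inverse function theorem gives $\varepsilon>0$ of polynomial size such that every $b'$ with $|b'-b|<2\varepsilon$ has $c(b)$ distinct preimages outside $N(2R)$. Use (E2) to look for
\[
z\in N(3R)\quad\text{with}\quad|\Phi(z)-b|<\varepsilon .
\]
If there is none, then $b$ is typical.

Otherwise we obtain such a $z$ of polynomial size. A ball around $z$, whose radius has polynomial size, lies in $N(2R)$ and is mapped into $\{|b'-b|<2\varepsilon\}$. Searching a copy of $\Lambda$ in this ball, we find a Gaussian rational $z'$ with $\det\Phi'(z')\ne0$. Then $c(\Phi(z'))>c(b)$. By the inverse function theorem again, the same holds for a Gaussian rational approximation of $\Phi(z')$ of polynomial size. Round it to a small point of $\{c>c(b)\}$ and start again. There are at most $D^m$ improvements. Each starts from a small point, so sizes do not accumulate.

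\emph{Suppose now that $\Phi'$ has generic rank $\rho<m$.} Find a point of $\Lambda$ and a $\rho\times\rho$ minor which is non-zero there. Its columns define an affine subspace $A$ of dimension $\rho$ through that point. Its rows define a dominant map $\Psi:A\to\C^\rho$. By the first case, find a small typical value $b'$ of $\Psi$. The sets $\Phi(A)$ and $\Phi(\C^m)$ have the same closure, since both closures are irreducible of dimension $\rho$. As $\Psi$ is proper near $b'$, the points of this closure over $b'$ form the finite set $\Phi(\Psi^{-1}(b'))$. Complete $b'$ to a small vector outside this set. That vector is typical.
\end{proof}

\subsection{Construction of a good position}
We prove Proposition~\ref{p:good}. For arbitrary complex coefficients, the same argument applies with the statements about time omitted.

We choose $x_{n-1},\dots,x_1$ in this order. When $x_k$ is to be chosen, $L_k$ is known, and some $k+1$ of the original variables, say $y_0,\dots,y_k$, are coordinates on it. Consider the following conditions on a value $t$ and an affine function $\ell$ of $y_0,\dots,y_k$.
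\begin{enumerate}[(a)]
\item $d\ell\neq0$, $t$ is a non-zero regular value of $f_k$, and $(d\ell,t)$ is typical for $\Phi_{f_k}$.
\item Condition (a) holds, and the critical values of $\ell$ on $f_k^{-1}(t)$ are distinct.
\item (If $k<n-1$.) The pair $(x_{k+1},t)$ satisfies (a) of the previous stage, $d\ell\ne0$, and at each critical point of $x_{k+1}$ on $f_{k+1}^{-1}(t)$ the Hessian of $f$ is non-degenerate on the hyperplane $\ker d\ell$ of the direction of $L_k$.
\item For each $s\in K$, the pair $(\hat\ell,t)$ is typical for $\Phi_G$, where $G$ is attached to $g=f_k-s$ as in Lemma~\ref{l:compl}.
\end{enumerate}
These conditions are open and constructible, hence Zariski open. They are explicit by (E1) and (E3); degeneracy of a Hessian is expressed by the existence of a null vector, so no determinant enters the systems. Lemma~\ref{l:typical} gives a point for (a) and a point for (d).

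For (b) and (c) we use the forms $\lambda_w=\sum_iw^{2^i}y_i$. The sums $2^i+2^j$, $i\le j$, are distinct. So a non-zero linear or quadratic form in the coefficients of $\lambda_w$ is a non-zero polynomial in $w$, of degree at most $2^n$.

For (b), start from a pair $(\ell,t)$ satisfying (a). For some small $w$, the form $\lambda_w$ separates the critical points $p$ of $\ell$. The critical values of $\ell+s\lambda_w$ have the distinct derivatives $\lambda_w(p)$ at $s=0$. So this line meets (b), and $(\ell+s\lambda_w,t)$ satisfies (b) for some small $s$.

For (c), take the value $t$ of the previous stage. At each critical point, the Hessian $H$ is non-degenerate on the direction of $L_k$. It is non-degenerate on $\ker\lambda_w$ when $H^{-1}(\lambda_w,\lambda_w)\ne0$. Some small $w$ works for all the critical points. In both cases we find the integers by testing.

By Section~\ref{s:typical} we obtain a small pair $(\ell,t)$ satisfying (a)--(d). Then $(\ell+c,t)$ satisfies them for almost all $c\in\C$. If $k<n-1$ we require one more condition on $c$.
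\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item For almost all $t'$, the function $\ell+c$ vanishes at no critical point of the map $(\ell,x_{k+1})$ on $f_{k+1}^{-1}(t')$ that lies in a singular fiber of $x_{k+1}$.
\end{enumerate}
For almost every $t'$ there are finitely many singular fibers, each with finitely many singular points, and $\ell$ has finitely many critical values on their smooth parts. So the offending pairs $(c,t')$ lie on an algebraic curve, and (e) holds for almost all $c$. The exceptions are computed by (E1) and (E3). Choose a small admissible $c$ and put $x_k=\ell+c$.

Finally let $x_0$ be the remaining coordinate on $L_0$. All the $x_k$ have small coefficients in the original variables. By Cramer's rule, all the $f_k$ have polynomial size.

By (a) and Proposition~\ref{p:control}, almost all values are controlled. The failure of $(T_k)$ means that for all $\varepsilon>0$ the system
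\[
\varepsilon|x|^2>1,\quad|f-t|^2<\varepsilon,\quad\sum_{i>k}|x_i|^2<\varepsilon|x|^2,\quad|\partial_{<k}f|^2<\varepsilon|\nabla f|^2
\]
is solvable, so the exceptions are computable. Choose an integer $\star$ which is controlled, is a regular value of $f_0$, and is not exceptional for (a), (b), (c) or (e) at any stage. Then Hypothesis~\ref{h:good}(i) follows from (a) and (b), and (ii) from (c) and (e). Part (iii) follows from (d) and Lemma~\ref{l:compl}. \qed

\subsection{A bound for the intersection numbers}

\begin{proposition}\label{p:bound}
In the setting of Section~\ref{s:bases}, let $N=\#S$ and $b=\dim H_{k-1}(F;\Q)$. Let $\kappa$ be the ratio of the largest to the smallest distance between distinct points of $S\cup\{0\}$. The thimbles $e,e'$ of any two radial paths satisfy
\[
|B(e,e')|\le(2\kappa)^{O(b^2N)},
\]
with an absolute constant.
\end{proposition}

\begin{proof}
On a Zariski open subset of $\C\setminus S$, the local system $H^{k-1}(M\cap\ell^{-1}(s);\Q)$ underlies a graded-polarizable variation of mixed Hodge structure~\cite{SZ}. Its weight-graded pieces are polarizable variations of Hodge structure of rank at most $b$. They have trivial local monodromy at the missing points of $\C\setminus S$, so they extend over them~\cite[(4.11)]{Sch}.

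We use Simpson's basic estimate, with the constant given in~\cite[Chapter 2]{SS}. For a polarized variation of rank $r$ on the punctured unit disk, the Higgs field $\vartheta$ satisfies, in the Hodge norm,
\[
\|\vartheta(\partial/\partial z)\|\le\frac12\binom{r+1}{3}^{1/2}\frac1{|z|\,\bigl|\log|z|\bigr|}.
\]
Let $\rho(s)$ be the distance from $s$ to $S$. Apply the estimate to a disk of radius $\rho(s)/2$ whose center is at distance $\rho(s)/4$ from $s$. It gives $\|\vartheta(\partial/\partial s)\|=O(b^2/\rho(s))$.

The flat connection differs from a unitary one by $\vartheta+\vartheta^*$. So a flat section $a$ satisfies $|d\log\|a\||=O(b^2)\,|ds|/\rho(s)$. Consequently every eigenvalue $\lambda$ of the monodromy along a loop $\gamma$ satisfies
\[
\bigl|\log|\lambda|\bigr|\le O(b^2)\int_\gamma\frac{|ds|}{\rho(s)} .
\]

Rescale so that the smallest distance in $S\cup\{0\}$ is $1$. A radial meridian is homotopic to a loop which avoids the open disks of radius $1/3$ around $S$, and consists of pieces of one segment, each used twice, and of $O(N)$ arcs on the boundary circles. Each arc contributes $O(1)$ to the integral. For each $w\in S$, the integral of $|ds|/|s-w|$ over the straight pieces is $O(\log2\kappa)$. So the whole integral is $O(N\log2\kappa)$.

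Let $T$ and $T'$ be the monodromies of the two meridians on $H_{k-1}(F;\Q)$. The traces of $T$, $T'$ and $TT'$ have modulus at most $b\,(2\kappa)^{O(b^2N)}$. By~\eqref{e:PL}, the trace of $(T-1)(T'-1)$ is $\pm B(e,e')^2$.
\end{proof}

\subsection{The running time}
We can now prove Theorem~\ref{t:main}. Find a good position by Proposition~\ref{p:good}. The sets $S_k$ are computed by (E1) and (E3), and consist of $d^{O(n)}$ algebraic numbers of polynomial size. By root separation, their standard meridians are homotopic to polygons with $d^{O(n)}$ Gaussian rational vertices of polynomial size. For $k=n$, the meridians of the points of $K$ form a geometric basis of $\pi_1(\C\setminus K;\star)$.

Let $s(r)$, $0\le r\le1$, be an edge of one of these polygons. The corresponding piece of braid is
\[
\{(r,y):y\in\Dis_j(o_k(s(r)))\}\subset\R\times\C .
\]
It is described by (E1). Its strands, its event times and the orders at these times are then found by (E3). Hence the total number of Hurwitz moves is polynomial, and they are listed in polynomial time.

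At an event time, the points of the braid are algebraic numbers of polynomial size, so $\log2\kappa$ is polynomial. The numbers $N$ and $b$ are at most $d^n$. Each move has the form $e_v\mapsto e_v\pm B_j(e_v,e_w)e_w$, where $e_v$ and $e_w$ are thimbles of radial paths at an event time. By Proposition~\ref{p:bound}, its coefficient has polynomial size. We store the thimbles as integer vectors in the initial standard basis, and compute the coefficient from the matrix of $B_j$ in that basis. Each move thus adds only a polynomial amount to the size of the vectors.

It follows that the matrices of the $h_\gamma$ have polynomial size, and so do those of $\partial$. The entries of each new form $B_k$ are again bounded by Proposition~\ref{p:bound}. So these bounds do not deteriorate as $k$ grows, and Steps 1 and 2 take polynomial time.

By Theorem~\ref{t:method}, what remains is linear algebra over $\Z$ with matrices of polynomial size. Smith normal forms, with their transformation matrices, are computed in polynomial time~\cite{KB}. They give the groups $H_q(C)$, the maps induced by the $h_{\gamma_t}$, and the images of $\ker\partial\cap(h_{\gamma_t}-1)C_q$. \qed

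\begin{thebibliography}{99}

\bibitem{Aur} D.~Auroux, \emph{Symplectic maps to projective spaces and symplectic invariants}, Turkish J. Math. \textbf{25} (2001), 1--42.

\bibitem{BK} S.~Basu and N.~Karisani, \emph{Computing the homology functor on semi-algebraic maps and diagrams}, Discrete Comput. Geom. \textbf{72} (2024).

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{Bel} G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.

\bibitem{Bro} S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

\bibitem{Chi} A.~L.~Chistov, \emph{Polynomial-time computation of the degree of a dominant morphism in characteristic zero. I}, J. Math. Sci. \textbf{131} (2005), 5547--5568; \emph{III}, ibid. \textbf{147} (2007), 7234--7250.

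\bibitem{Del} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 1--19.

\bibitem{DN} A.~Dimca and A.~N\'emethi, \emph{On the monodromy of complex polynomials}, Duke Math. J. \textbf{108} (2001), 199--209.

\bibitem{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem{Esc} M.~Escario, \emph{Discriminant method for the homological monodromy of tame polynomials}, arXiv:math/0602297.

\bibitem{Gab} A.~M.~Gabri\'elov, \emph{Polar curves and intersection matrices of singularities}, Invent. Math. \textbf{54} (1979), 15--22.

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

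\bibitem{KOS} K.~Kurdyka, P.~Orro and S.~Simon, \emph{Semialgebraic Sard theorem for generalized critical values}, J. Differential Geom. \textbf{56} (2000), 67--92.

\bibitem{LPV} P.~Lairez, E.~Pichon-Pharabod and P.~Vanhove, \emph{Effective homology and periods of complex projective hypersurfaces}, Math. Comp. \textbf{93} (2024); arXiv:2306.05263.

\bibitem{Lam} K.~Lamotke, \emph{The topology of complex projective varieties after S.~Lefschetz}, Topology \textbf{20} (1981), 15--51.

\bibitem{SS} C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Schn} L.~Schneps, \emph{Dessins d'enfants on the Riemann sphere}, The Grothendieck theory of dessins d'enfants, London Math. Soc. Lecture Note Ser. 200, 1994, 47--77.

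\bibitem{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{SZ} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed Hodge structure. I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem{Tib} M.~Tib\u{a}r, \emph{Asymptotic equisingularity and topology of complex hypersurfaces}, Internat. Math. Res. Notices (1998), no.~18, 979--990.

\end{thebibliography}

\end{document}
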